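\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:} }{\ $\square$\par\medskip}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Bf}{{\mathscr B}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Rf}{{\mathfrak R}}
\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\wR}{\widetilde{\mathfrak R}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Ib}{{\boldsymbol I}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\El}{{\sf El}}
\newcommand{\id}{{\rm id}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

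\begin{document}

\begin{center}
{\Large\bf Haag duality and covariance: When does local physics determine a theory in all spacetimes?}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
{\small\noindent{\bf Abstract.}
We ask when a quantum field theory that is known on topologically trivial spacetimes exists, and is uniquely determined, on all globally hyperbolic spacetimes. The setting is that of additive, locally covariant theories of von Neumann algebras with the timeslice and split properties, in any dimension. A theory is called rigid if all ways of assembling its local algebras into a causal net on a given spacetime are locally quasi-equivalent. We prove that Haag duality for regions of arbitrary shape in Minkowski space implies rigidity for every spatial topology. Conversely, rigidity and duality for diamonds in the Einstein universe imply duality for all regions. A theory with these properties is equivalent to every theory that agrees with it on topologically trivial spacetimes. It obeys duality and the split property in all spacetimes, and has exactly one irreducible representation in each closed universe. We also give a necessary and sufficient condition, formulated in Minkowski space, for a theory on topologically trivial spacetimes to have an extension of this kind, and we construct the extension. The condition, called excision, is a localised form of the split property.}

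\section{Introduction}

Our knowledge of quantum fields comes from experiments in regions of trivial topology. To apply it to a closed cosmological model, or even to a periodic box, is to assume that the theory exists there and that it is fixed by its local behaviour. The purpose of this paper is to decide, independently of any model, when these assumptions are justified.

In the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, a theory is a functor from a category $\Loc$ of globally hyperbolic spacetimes to a category of algebras. Fewster and Verch~\cite{FV} showed that such a functor need not describe the same physics in all spacetimes (SPASs): even its number of fields may depend on the topology of the Cauchy surface. They introduced the condition of dynamical locality and proved that a subtheory embedding between dynamically local theories is an isomorphism everywhere if it is one somewhere. This compares two theories that are already defined, and already related to one another, in every spacetime. It was pointed out in~\cite{FV} that one would like to dispense with the embedding, and that states, which are sensitive to global structure, remained to be taken into account.

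Call a spacetime {\em elementary} if its Cauchy surfaces are diffeomorphic to $\RR^d$, and suppose that a theory is given on all elementary spacetimes, flat or curved. By a {\em representation} on another spacetime we mean a realisation of the von Neumann algebras of small regions on a common Hilbert space, consistent on overlaps and commuting at spacelike separation. We address two questions.
\begin{enumerate}\addtolength{\itemsep}{-0.4\baselineskip}
\item[Q1] Are all representations on a given spacetime quasi-equivalent on each relatively compact region, whatever its topology? If so, we call the theory {\em rigid}.
\item[Q2] Do representations exist, and do they fit together to give a theory on $\Loc$?
\end{enumerate}
When both answers are positive, `the same physics in all spacetimes' has a literal meaning, for the local physics then has one and only one continuation to each spacetime.

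Existing methods leave these questions open. Deformation arguments~\cite{FNW} transport many properties between spacetimes, among them the split property~\cite{Verch93,Fewster}, but they preserve the topology of the Cauchy surface. Fredenhagen's universal algebra~\cite{Fredenhagen} and its operadic and stack-theoretic refinements~\cite{BSW,BGS} attach an algebra to every spacetime, but do not by themselves show that it is nonzero or has locally normal states. Abstract nets can indeed fail to have any representations~\cite{RV}. For the free scalar field, local quasi-equivalence of quasifree Hadamard states is a theorem of Verch~\cite{Verch94}. For the free Maxwell field, on the other hand, fluxes through closed surfaces lead to different global theories with the same local content~\cite{FL}.

In one space dimension, the absence of superselection sectors is known to be governed by Haag duality for disconnected regions~\cite{Mueger,KLM,LX}; see also~\cite{BDH,BCKLM}. In higher dimensions, Casini, Huerta, Mag\'an and Pontello~\cite{CHMP} have argued that duality for regions of every topology expresses the completeness of a theory, and duality and additivity are discussed in~\cite{HSSS} as flat space alternatives to the demand that a theory make sense on all manifolds. Duality is also close in spirit to dynamical locality. The latter locates an observable by its insensitivity to distant changes of the metric, and the former by its insensitivity to all distant operations.

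Our answer to Q1 is Theorem~\ref{thm:main}. {\em A theory on $\Loc$ with the split property in Minkowski space obeys duality for all regions there if and only if it is rigid and obeys duality for diamonds in the Einstein universe.} Such a theory is equivalent to any other theory that agrees with it on elementary spacetimes. Neither a global subtheory embedding nor any duality assumption on the second theory is required. Our answer to Q2 is Theorem~\ref{thm:extension}. {\em A theory on elementary spacetimes extends to a theory of this kind if and only if its Minkowski net has the excision property.} Excision says that if a region is covered by open sets $U$ and $O$, then an operation in $O$ can transfer all its observables to $U$ and an auxiliary system. As a consequence, duality and the split property pass from Minkowski space to all spacetimes, and a Stone--von Neumann theorem holds in every closed universe (Theorem~\ref{thm:structure}).

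Section~\ref{sect:setting} fixes the setting. Excision is studied in Section~\ref{sect:excision}, where the main observation is that it is forced by local covariance. Two regions that cross in Minkowski space can be made to miss each other in a flat spacetime of different topology, and duality converts this change of topology into a local operation. Section~\ref{sect:spass} uses excision to compare and to glue representations. The converse is proved in Section~\ref{sect:converse}, by constructing representations in which a handle has been cut and applying rigidity to them. Some geometrical proofs are collected in Appendix~\ref{appx}.

\section{Spacetimes, theories and representations}\label{sect:setting}

\subsection{Elementary spacetimes}

Fix the dimension $n=d+1\ge2$. As in~\cite{FV}, the objects of $\Loc$ are oriented, time-oriented, globally hyperbolic $n$-dimensional spacetimes with finitely many components. Its morphisms are isometric embeddings that preserve both orientations and have causally convex image. Cauchy surfaces are always taken smooth and spacelike, and are therefore acausal. Given a Cauchy surface $\Sigma$, we may put $\Mb$ in the {\em normal form} $(\RR\times\Sigma,\beta\,dt^2-h_t)$, in which all slices $\Sigma_t$ are Cauchy surfaces and $\Sigma_0=\Sigma$~\cite{BS}. We write $V\Subset U$ if $\ol V$ is a compact subset of $U$.

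For open $B\subset\Sigma$, the Cauchy development
\[
D(B)=\{p\in\Mb: J(p)\cap\Sigma\subset B\}
\]
is open and causally convex, with Cauchy surface $B$. For fixed $\Sigma$, unions of such sets are causally convex, $D(B\cap B')=D(B)\cap D(B')$, and disjoint sets have causally disjoint developments. As $B$ shrinks to a point, so does $D(B)$.

A {\em cell} is an open subset of a Cauchy surface diffeomorphic to $\RR^d$. The spacetimes whose Cauchy surfaces are cells are {\em elementary}, and form a full subcategory $\El$ of $\Loc$. A {\em patch} of $\Mb$ is an open causally convex subset that is elementary as a spacetime. Developments of cells are patches, so the patches form a base for the topology.

For an oriented Riemannian $d$-manifold $(X,h)$ with finitely many components, not necessarily complete, let $\Mb_X$ be the Cauchy development of $\{0\}\times X$ in $(\RR\times X,dt^2-h)$. It is an object of $\Loc$ with Cauchy surface $X$~\cite[Ch.~14]{ONeill}, and oriented isometric embeddings $X\to X'$ induce morphisms $\Mb_X\to\Mb_{X'}$. Minkowski space and the Einstein universe correspond to $X=\RR^d$ and to the round sphere $X=S^d$. The following is proved in Appendix~\ref{appx}.

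\begin{Lem}\label{lem:compactify}
Every nonempty open causally convex $V\Subset\Mb$ with finitely many components admits a morphism, with relatively compact image, into a spacetime with compact Cauchy surfaces.
\end{Lem}

\subsection{Local and global theories}

All Hilbert spaces are nonzero and separable, $\KK=\ell^2$, and homomorphisms are unital $*$-homomorphisms. Tensor products of von Neumann algebras are spatial. We use three standard facts~\cite{Takesaki}.
\begin{enumerate}\addtolength{\itemsep}{-0.4\baselineskip}
\item[F1] Two faithful normal representations of a von Neumann algebra become unitarily equivalent after tensoring with the identity on $\KK$.
\item[F2] If $\Ff\subset\Rf$ is a type I factor, then $\Rf=\Ff\otimes(\Ff'\cap\Rf)$. Moreover, some unitary $u\in\Ff\otimes B(\KK)$ obeys $u(\Ff\otimes1)u^*\subset1\otimes B(\KK)$. (Write $\Ff\cong B(\HH_0)$ and $\KK\cong\HH_0\otimes\KK$, and exchange the copies of $\HH_0$.)
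\item[F3] An operator $x$ on $\HH_1\otimes\HH_2$ lies in $\Rf_1\otimes\Rf_2$ if, for all normal functionals $\omega$, its left slices $(\id\otimes\omega)(x)$ lie in $\Rf_1$ and its right slices $(\omega\otimes\id)(x)$ lie in $\Rf_2$.
\end{enumerate}

A {\em net} on a manifold $X$ assigns to each open $U\subset X$ a von Neumann algebra $\Rf(U)$ on a fixed Hilbert space, such that $\Rf(\emptyset)=\CC1$, all other $\Rf(U)$ are properly infinite, and {\em additivity} holds:
\[
\Rf\Big(\bigcup_iU_i\Big)=\bigvee_i\Rf(U_i).
\]
Its {\em local observables} are the elements of the algebras $\Rf(U)$ with $U\Subset X$. Additivity will often be used in the form that a normal homomorphism of $\Rf(U)$ is determined by its restrictions to the algebras of an open cover of $U$.

\begin{Def}
A {\em global theory} (resp., {\em local theory}) assigns to each object $\Mb$ of $\Loc$ (resp., $\El$) a net $\Rf_\Mb$ on $\Mb$, with algebra of local observables $\Af(\Mb)$, and assigns functorially to each morphism $\psi:\Mb\to\Nb$ a homomorphism $\Af(\psi):\Af(\Mb)\to\Af(\Nb)$, subject to the following conditions.
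\begin{enumerate}\addtolength{\itemsep}{-0.4\baselineskip}
\item[{\rm T1}] $\Af(\psi)$ maps $\Rf_\Mb(U)$ isomorphically onto $\Rf_\Nb(\psi(U))$ for $U\Subset\Mb$.
\item[{\rm T2}] The algebras of causally disjoint open sets commute.
\item[{\rm T3}] $\Rf_\Mb(U)=\Rf_\Mb(V)$ if $U\subset V$ are open and causally convex and $U$ contains a Cauchy surface of $V$.
\end{enumerate}
A {\em subtheory embedding} is a natural transformation $\Af\to\Bf$ whose components restrict to injective normal homomorphisms $\Rf^\Af_\Mb(U)\to\Rf^\Bf_\Mb(U)$ for $U\Subset\Mb$. It is an {\em equivalence} if these are all surjective.
\end{Def}

These are the usual requirements of covariance, Einstein causality and the timeslice property, imposed on the weak closures of the kinematic algebras in a locally quasi-equivalent state space~\cite{BFV}. The restriction of a global theory to $\El$ is its {\em local part}.

\subsection{Spatial nets}

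A {\em spatial net} is a net in which the algebras of disjoint open sets commute. Given a theory and a Cauchy surface $\Sigma$ of $\Mb$, put $\Rf_\Sigma(B)=\Rf_\Mb(D(B))$. By T3, this equals $\Rf_\Mb(W)$ for any open causally convex $W$ with $B\subset W\subset D(B)$. The choice $W=\bigcup_iD(B_i)$, for a cover $(B_i)$ of $B$, shows that $\Rf_\Sigma$ is a spatial net. The choice $W=D(B)\cap\{|t|<1\}$, together with the fact that every compact set lies in some $D(B)$ with $B\Subset\Sigma$, shows that its algebra of local observables is $\Af(\Mb)$. A morphism taking $\Sigma$ into a Cauchy surface $\Sigma'$ identifies $\Rf_\Sigma(B)$ with $\Rf_{\Sigma'}(\psi(B))$ for $B\Subset\Sigma$. In particular, $\Af(\psi)$ is an isomorphism if $\psi$ is a Cauchy morphism, i.e., if its image contains a Cauchy surface.

For a local observable $x$ of a spatial net there is, by additivity, a largest open set whose algebra commutes with $x$. Its complement is the {\em support} $\supp x$. If $x\in\Rf(V)$, then $\supp x\subset\ol V$.

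\begin{Def}
A spatial net is {\em split} if, whenever $V\Subset O$, there is a type I factor between $\Rf(V)$ and $\Rf(O)$. It obeys {\em duality} if each local observable $x$ lies in $\Rf(U)$ for every open $U\supset\supp x$. A theory has a property of spatial nets {\em in Minkowski space} if the net on the hyperplane $t=0$ has it.
\end{Def}

The split property follows from energy nuclearity~\cite{BDF}. Duality in our sense follows from Haag duality for all bounded, smoothly bounded subsets of the hyperplane, but makes no demands at sharp boundaries and does not depend on a global representation.

We need a version of the deformation argument that controls localisation. The idea is that of~\cite{FNW,Verch93,Fewster}, and a proof is given in Appendix~\ref{appx}. Here $B^\eta$ is the open $\eta$-neighbourhood of $B$ in a fixed Riemannian metric, Euclidean in the case of $\RR^d$.

\begin{Lem}\label{lem:deform}
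Let $\Mb$ and $\Mb'$ be in normal form on $\RR\times\Sigma$, with the same orientations. Suppose either that $\Sigma$ is compact and $\Af$ is global, or that $\Sigma=\RR^d$ and both metrics are Minkowskian outside $\RR\times C$ for some compact $C$. Let $\Rf$ and $\widehat\Rf$ be their spatial nets at $t=0$. For every $\eta>0$ there is an isomorphism $\theta:\Af(\Mb)\to\Af(\Mb')$, normal on local algebras in both directions, such that
\[
\theta(\Rf(B))\subset\widehat\Rf(B^\eta),\qquad\theta^{-1}(\widehat\Rf(B))\subset\Rf(B^\eta)\qquad(B\Subset\Sigma).
\]
In the compact case, if the metrics agree on $\RR\times B^\eta$, then $\theta$ restricts on $\Rf(B)$ to the identification given by the common subspacetime $D(B^\eta)$.
\end{Lem}

\subsection{Representations and rigidity}

The next definition involves only the local part of a theory.

\begin{Def}\label{def:rep}
A {\em compatible family} on $\Mb\in\Loc$ consists of a cover of $\Mb$ by patches $E_i$ and injective homomorphisms $\pi_i:\Af(E_i)\to B(\HH)$, normal on local algebras, such that $\pi_i$ and $\pi_j$ induce the same homomorphism of $\Af(E)$ for every patch $E\subset E_i\cap E_j$. It is a {\em representation} if the net
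\[
\Rf(U)=\bigvee_i\ \bigvee_{U'\Subset U\cap E_i}\pi_i(\Rf_{E_i}(U'))
\]
obeys T2. A {\em local equivalence} of two representations is an isomorphism of their algebras of local observables that matches the algebras of each $U\Subset\Mb$ and intertwines the two families on common subpatches. The theory is {\em rigid} if, for each $\Mb\in\Loc$, any two representations on $\Mb$ are locally equivalent.
\end{Def}

By additivity, $\Rf(U)=\pi_i(\Rf_{E_i}(U))$ for $U\Subset E_i$, refining the cover does not change the net, and a local equivalence is unique if it exists. Representations can be restricted to subspacetimes, and added after passing to a common refinement. A global theory has its {\em defining representation} $\Rf_\Mb$ on every spacetime. Note that the patches in the definition may be arbitrarily small.

A {\em representation on an open subset $X$ of a Cauchy surface} is defined in the same way. It consists of a cover of $X$ by cells $B_i$ and homomorphisms of the $\Af(D(B_i))$ that agree on developments of common subcells and generate a spatial net on $X$. A representation on $\Mb$ restricts to one on any Cauchy surface, on using small cells. In the other direction we have the following.

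\begin{Lem}\label{lem:thicken}
Suppose given a representation on $X\subset\Sigma$, a compact nonempty $K\subset X$ and a Riemannian metric on $\Sigma$. Let $\rho>0$ be so small that the balls $B(x,r)$ with $x\in K$ and $r\le3\rho$ are geodesically convex cells, each contained in a member of the cover. Then the given homomorphisms define a representation on the spacetime $\bigcup_{x\in K}D(B(x,\rho))$.
\end{Lem}
\begin{pf}
Nonempty intersections of these balls are cells, so the family is compatible. If $B(x,\rho)$ and $B(y,\rho)$ are disjoint, their algebras commute. Otherwise both lie in $B(x,3\rho)$, and T2 holds in the development of that ball. Additivity now gives T2 on the union.
\end{pf}

The last preparatory result, also proved in Appendix~\ref{appx}, says that a dynamical law valid in small regions is valid in large ones.

\begin{Lem}\label{lem:propagate}
Let $\Rf$ be the net of a compatible family on $\Mb$, let $\Sigma$ be a Cauchy surface and let $K\subset\Mb$ be compact. If $W\supset J(K)\cap\Sigma$ is open in $\Mb$, then $\Rf(U)\subset\Rf(W)$ for some neighbourhood $U$ of $K$. Consequently $\Rf$ obeys T3, and two compatible families on one Hilbert space that agree near $\Sigma$ agree everywhere.
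\end{Lem}

\section{Excision}\label{sect:excision}

\subsection{Definition and main properties}

We write $\wR(U)=\Rf(U)\otimes B(\KK)$, and regard $B(\KK)$ as an auxiliary system.

\begin{Def}
A spatial net has the {\em excision property} if, for all open sets with $V\Subset U\cup O$, there is a unitary $u\in\wR(O)$ such that
\begin{equation}\label{eq:excision}
u\,(\Rf(V)\otimes1)\,u^*\subset\wR(U).
\end{equation}
\end{Def}

For $U=\emptyset$ this is a form of the characterisation of the split property by local implementation of the flip~\cite{DL} or by local preparability~\cite{Werner}. The new requirement is that, when $O$ cuts through $V$, the operation should not spread the remaining observables over the boundary of $O$. In a lattice system one achieves this by swapping out individual sites; compare the local factorisation property in~\cite{Haah}.

Since $U$ and $O$ can be shrunk while still covering $\ol V$, excision concerns only local observables. Excisions can also be composed. If $u_1$ moves $\Rf(V)$ into $\wR(V_1)$ and $u_2$ moves $\Rf(V_1)$ into $\wR(U)$, we let them act on separate copies of $\KK$ and identify $\KK\otimes\KK$ with $\KK$. Then $u_2u_1$ moves $\Rf(V)$ into $\wR(U)$.

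\begin{Prop}\label{prop:consequences}
A spatial net on $X$ with the excision property obeys duality and is split. If $X$ is compact, then $\Rf(X)$ is a type I factor.
\end{Prop}
\begin{pf}
Let $x\in\Rf(V)$ with $V\Subset X$, and let $U\supset\supp x$. Apply excision with $O=X\setminus\supp x$. Then $u$ commutes with $x\otimes1$, so $x\in\Rf(U)$.

Next let $O$ be compact and open, and put $\Rf=\Rf(O)$. Central elements have empty support, so $\Rf$ is a factor. Excision with $V=O$ and $U=\emptyset$ gives a unitary that fixes $\Rf'\otimes1$ pointwise and conjugates $\Rf\otimes1$ into $1\otimes B(\KK)$. Hence $B(\HH)=\Rf'\vee\Rf\cong\Rf'\otimes\Rf$, and $\Rf$ is of type I.

Finally let $V\Subset O$. The case $\ol V=O$ has just been treated. Otherwise choose $V\Subset O_1\subset O$ and a nonempty open $b\subset O$ disjoint from $O_1$. Being properly infinite, $\Rf(b)$ contains a copy of $B(\KK)$, so that $\wR(O_1)$ is realised inside $\Rf(O)$. If $u\in\wR(O_1)$ moves $\Rf(V)$ into $1\otimes B(\KK)$, then $u^*(1\otimes B(\KK))u$ is the required factor.
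\end{pf}

The advantage of excision over duality and the split property is that it can be checked locally.

\begin{Lem}\label{lem:local}
A spatial net has the excision property if every point has a neighbourhood on which the restricted net has it.
\end{Lem}
\begin{pf}
Let $V\Subset U\cup O$. Suppose first that $O\Subset E$, where excision holds on $E$, and choose $O\Subset E'\Subset E$. Then $V\cap E'\Subset(U\cap E)\cup O$, so some $u\in\wR(O)$ moves $\Rf(V\cap E')$ into $\wR(U)$. It also commutes with $\Rf(V\setminus\ol O)\subset\Rf(U)$. These two sets cover $V$, and \eqref{eq:excision} follows by additivity.

In general, cover the compact set $\ol V\setminus U$ by sets $O_1,\dots,O_m\subset O$ of the kind just considered. Starting from $V_0=V$, choose $V_i\Subset U\cup O_{i+1}\cup\dots\cup O_m$ with $V_{i-1}\Subset V_i\cup O_i$. Then $V_m\subset U$, and we compose the $m$ excisions.
\end{pf}

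\begin{Prop}\label{prop:everywhere}
If a local theory has the excision property in Minkowski space, then so does the net of each of its representations on an open subset of any Cauchy surface.
\end{Prop}
\begin{pf}
Let $p$ be a point of the subset. Put the spacetime in normal form and choose oriented spatial coordinates near $p$. Interpolating with a bump function gives a spacetime $\Mb'$ in normal form on $\RR\times\RR^d$, whose metric is the given one near $p$ and is Minkowskian outside a compact set.

The spatial net of $\Mb'$ has the excision property. Indeed, given $V\Subset U\cup O$, choose $U'\Subset U$, $O'\Subset O$ and $V\Subset V'\Subset U'\cup O'$. Let $u$ be an excision unitary for $(V',U',O')$ in Minkowski space. Its image under $\theta\otimes\id$, with $\theta$ from Lemma~\ref{lem:deform}, serves for $(V,U,O)$ once $\eta$ is small.

For a sufficiently small cell $B\ni p$, the set $D(B)$ is a patch of both spacetimes and lies in one on which the representation is defined. So excision holds on $B$, and Lemma~\ref{lem:local} applies.
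\end{pf}

\subsection{Excision from local covariance}

\begin{Thm}\label{thm:overpass}
A global theory that is split and obeys duality in Minkowski space has the excision property there.
\end{Thm}
\begin{pf}
Let $V\Subset U\cup O$, with all three sets bounded in $\RR^d$. Choose $U_1\Subset U$ and $O_1\Subset O$ with $V\Subset U_1\cup O_1$. Choose balls $B_0\Subset B_1\Subset B_2\Subset B_3$ with $U\cup O\subset B_0$, and type I factors
\[
\Rf(B_0)\subset\Ff_0\subset\Rf(B_1),\qquad\Rf(B_2)\subset\Ff\subset\Rf(B_3).
\]
Put $P=B_2\setminus\ol{U_1}$ and $\Omega=B_2\setminus\ol{O_1}$. The compact sets $\ol V$, $\ol P$ and $\ol\Omega$ have no common point. They therefore have neighbourhoods $V^+$, $P^+$ and $\Omega^+$, each a finite union of balls, whose closures have no common point.

Take disjoint copies of $X_1=\Omega^+\cup V^+$ and $X_2=\Omega^+\cup P^+$, and glue them along $\Omega^+$ only. No boundary point of $\Omega^+$ lies in both $X_1$ and $X_2$, so the result $X$ is Hausdorff. It is a flat oriented manifold with finitely many components, in which $V\subset X_1$ and $P\subset X_2$ are disjoint. Apply the theory to the morphisms $\Mb_{\RR^d}\leftarrow\Mb_{X_i}\to\Mb_X$. This yields faithful normal representations
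\[
j_1\ \text{of}\ \Rf(\Omega\cup V),\qquad j_2\ \text{of}\ \Rf(\Omega\cup P)
\]
on the Hilbert space $\HH_X$ of $\Mb_X$. They agree on $\Rf(\Omega)$, by functoriality applied to $\Mb_{\Omega^+}$, and $j_1(\Rf(V))$ commutes with $j_2(\Rf(P))$ by T2.

Both algebras are contained in $\Ff$, which we identify with some $B(\HH_0)$. By F1 there are unitaries $w_i:\HH_0\otimes\KK\to\HH_X\otimes\KK$ with $w_i(x\otimes1)w_i^*=j_i(x)\otimes1$. Then $u=w_2^*w_1\in\Ff\otimes B(\KK)$ obeys
\begin{equation}\label{eq:overpass}
u\in(\Ff\cap\Rf(\Omega)')\otimes B(\KK),\qquad u(\Rf(V)\otimes1)u^*\subset(\Ff\cap\Rf(P)')\otimes B(\KK).
\end{equation}
An element of $\Ff\cap\Rf(\Omega)'$ is a local observable supported in $\ol{O_1}\cup(\RR^d\setminus B_2)$. By duality and additivity it lies in
\[
\Rf(O)\vee\Rf(\RR^d\setminus\ol{B_1})\subset\Rf(O)\vee\Ff_0'.
\]
Likewise $\Ff\cap\Rf(P)'\subset\Rf(U)\vee\Ff_0'$. Now $B(\HH)=\Ff_0\otimes\Ff_0'$, with $\Rf(O)$, $\Rf(U)$ and $\Rf(V)$ in the first factor. On taking $\Ff_0'\otimes B(\KK)\cong B(\KK)$ as the auxiliary system, \eqref{eq:overpass} gives \eqref{eq:excision}.
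\end{pf}

\subsection{An example}

Excision can also be checked without leaving Minkowski space. Take the massive Klein--Gordon field with $n=4$, and let $\Rf_\Mb(U)$ be generated by the Weyl operators of test functions in $U$, in a quasifree Hadamard representation. This defines a local theory, with T1 supplied by local quasi-equivalence~\cite{Verch94}.

Given $V\Subset U\cup O$ in $\RR^3$, cover $V$ by $V_0\Subset O$ and $V_1\Subset U$. As auxiliary system take a second copy of the field, and couple the complex field $\phi_1+i\phi_2$ to the external potential $a(x)\chi'(t)\,dt$. Here $a\in C_0^\infty(O)$ equals $\pi/2$ near $\ol{V_0}$, and $\chi$ rises smoothly from $0$ to $1$ within $0<t<\epsilon$. The scattering automorphism of a smooth, compactly supported potential is implemented by a unitary $u$ in Fock space~\cite{Ruijsenaars}. For small $\epsilon$, it fixes the time-zero fields outside a compact subset of $O$, so $u\in\Rf(O)\otimes\Rf(O)$ by Araki's duality theorem~\cite{Araki}. It moves $\Rf(V_1)\otimes1$ into $\Rf(U)\otimes\Rf(U)$ by finite propagation speed. Near $V_0$ the potential is a pure gauge that rotates one field into the other, so $\Rf(V_0)\otimes1$ is moved to $1\otimes\Rf(V_0)$. Thus \eqref{eq:excision} holds.

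\section{The same physics in all spacetimes}\label{sect:spass}

Until the end of Section~\ref{sect:existence}, $\Af$ is a local theory with the excision property in Minkowski space.

\subsection{Uniqueness}

\begin{Thm}\label{thm:rigid}
Any two representations of $\Af$ on an open subset of a Cauchy surface are locally equivalent, and $\Af$ is rigid.
\end{Thm}
\begin{pf}
Consider two representations on $X\subset\Sigma$. Let $\Rf$ be the net of their direct sum, and let $P_1,P_2\in\Rf(X)'$ be the projections onto the summands. Fix $V\Subset X$. By Prop.~\ref{prop:everywhere}, some unitary $u\in\wR(X)$ moves $\Rf(V)$ into $1\otimes B(\KK)$. Suppose that $x\in\Rf(V)$ and $xP_a=0$, and write $u(x\otimes1)u^*=1\otimes y$. As $u$ commutes with $P_a\otimes1$,
\[
P_a\otimes y=u(xP_a\otimes1)u^*=0,
\]
so $x=0$. Hence the normal homomorphism $x\mapsto xP_a$ is an isomorphism of $\Rf(V)$ onto the algebra of $V$ in the $a$th summand. Both summands are thus locally equivalent to the sum.

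For two representations on a spacetime, form the direct sum again. By Lemma~\ref{lem:propagate}, the algebra of any $U\Subset\Mb$ is contained in the spatial algebra of some $V\Subset\Sigma$. So $x\mapsto xP_a$ is injective on it, and the same conclusion follows.
\end{pf}

\subsection{Existence}\label{sect:existence}

\begin{Lem}\label{lem:glue}
If $\Af$ has representations on open subsets $X_1$ and $X_2$ of a Cauchy surface, then it has one on each open $V\Subset X_1\cup X_2$.
\end{Lem}
\begin{pf}
Denote the nets by $\Rf_1$ and $\Rf_2$, the first acting on $\HH_1$. Choose $V\Subset W\Subset X_1\cup X_2$ and a continuous function $f$ that equals $0$ on $\ol W\setminus X_2$ and $6$ on $\ol W\setminus X_1$. Put
\begin{gather*}
V_1=V\cap\{f<2\},\qquad V_2=V\cap\{f>1\},\qquad Z=W\cap\{1<f<5\},\\
U=W\cap\{2<f<5\},\qquad O=W\cap\{f>4\}.
\end{gather*}
Then $V_a\Subset X_a$ and $Z\Subset X_1\cap X_2$. Theorem~\ref{thm:rigid} provides an isomorphism $\gamma:\Rf_2(Z)\to\Rf_1(Z)$ that intertwines the representations.

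The set $V_2$ is the union of $V_{\rm near}=V\cap\{1<f<4\}$ and $V_{\rm far}=V\cap\{f>3\}$, and $V_{\rm far}\Subset U\cup O$. By Prop.~\ref{prop:everywhere}, some $u\in\wR_2(O)$ moves $\Rf_2(V_{\rm far})$ into $\wR_2(U)$. It commutes with $\Rf_2(V_{\rm near})$, and therefore moves all of $\Rf_2(V_2)$ into $\wR_2(Z)$. We may thus define faithful normal representations of $\Rf_1(V_1)$ and $\Rf_2(V_2)$ on $\HH_1\otimes\KK$ by
\[
j_1(x)=x\otimes1,\qquad j_2(x)=(\gamma\otimes\id)\big(u(x\otimes1)u^*\big).
\]
On $V_{\rm near}\supset V_1\cap V_2$ we have $j_2(x)=\gamma(x)\otimes1$. Hence the homomorphisms that $j_1$ and $j_2$ induce on small cells are compatible.

It remains to check commutativity for disjoint open sets $A_1\subset V_1$ and $A_2\subset V_2$. By additivity we may assume that $A_2\subset V_{\rm near}$ or $A_2\subset V_{\rm far}$. In the first case $j_2(\Rf_2(A_2))=\Rf_1(A_2)\otimes1$. In the second, $j_2(\Rf_2(A_2))\subset\wR_1(U)$, and $U$ is disjoint from $V_1$. Either algebra commutes with $\Rf_1(A_1)\otimes1$.
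\end{pf}

\begin{Prop}\label{prop:exist}
The theory $\Af$ has a representation on every $\Mb\in\Loc$.
\end{Prop}
\begin{pf}
Each cell $B$ carries the representation given by $\Rf_{D(B)}$. By Lemma~\ref{lem:glue} and induction on the number of cells in a cover, every compact subset of a Cauchy surface has a neighbourhood with a representation.

Suppose now that $\Mb$ is in normal form with $\Sigma$ compact, so that there is a representation on $\Sigma_0$. We extend it to $(-T,T)\times\Sigma$ for given $T>0$. Fix a Riemannian metric on $\Sigma$ and $\rho>0$ with $3\rho$ less than its convexity radius. By Theorem~\ref{thm:rigid}, a representation on a slice $\Sigma_t$ is locally equivalent on each cell $B$ to that given by $\Rf_{D(B)}$. We may therefore add all balls of radius $3\rho$ to its cover. Lemma~\ref{lem:thicken} then extends it to the slab $(t-2\delta,t+2\delta)\times\Sigma$, where $\delta>0$ depends only on $\rho$ and a bound on the speed of light. In particular, one $\delta$ serves for all $|t|\le T$.

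Extend the representation from $\Sigma_0$, restrict it to $\Sigma_{\pm\delta}$, extend again, and so on, always on the same Hilbert space. Successive extensions agree near a common Cauchy surface, and hence on their whole overlap by Lemma~\ref{lem:propagate}. Their restrictions to the slabs $|t-k\delta|<\delta$ thus form a compatible family on $(-T,T)\times\Sigma$.

To verify T2, let $q\notin J(p)$, and let $\Sigma'$ be the slice through $q$. The compact set $J(p)\cap\Sigma'$ and the point $q$ have disjoint neighbourhoods in $\Sigma'$. They therefore have causally disjoint neighbourhoods $W$ and $W'$ within one slab, and $\Rf(W)$ commutes with $\Rf(W')$. By Lemma~\ref{lem:propagate}, $\Rf(W)$ contains the algebra of a neighbourhood of $p$. Thus $p$ and $q$ have neighbourhoods with commuting algebras, and T2 follows by compactness and additivity.

Finally, let $\Mb$ be arbitrary. Exhaust it by causally convex sets $V_1\Subset V_2\Subset\cdots$ with finitely many components, for instance of the form $D(B)\cap\{|t|<T\}$. By Lemma~\ref{lem:compactify}, each $V_k$ carries a representation, with net $\Rf_k$. The local equivalences of Theorem~\ref{thm:rigid} make $\mathfrak N_k=\Rf_{k+1}(V_k)$ into an increasing sequence of von Neumann algebras with normal inclusions. For each $k$, extend a faithful normal state of $\mathfrak N_k$ successively to normal states of $\mathfrak N_{k+1},\mathfrak N_{k+2},\dots$. The direct sum of the GNS representations of these states on $\bigcup_l\mathfrak N_l$ acts on a separable space, and is faithful and normal on each $\mathfrak N_k$. Composing with it gives a representation on $\Mb$.
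\end{pf}

\subsection{The extension theorem}

\begin{Thm}\label{thm:extension}
(a) A local theory is the local part of a global theory that is split and obeys duality in Minkowski space if and only if it has the excision property in Minkowski space.\\
(b) Let $\Af$ be such a global theory, and let $\Bf$ be any global theory. Every subtheory embedding of the local part of $\Af$ in that of $\Bf$ extends uniquely to a subtheory embedding $\Af\to\Bf$, and equivalences extend to equivalences.\\
In particular, restriction to $\El$ is an equivalence from the category of global theories that are split and obey duality in Minkowski space to the category of local theories with excision in Minkowski space.
\end{Thm}
\begin{pf}
(a) Necessity is Theorem~\ref{thm:overpass}. For sufficiency, use Prop.~\ref{prop:exist} to choose a representation on each $\Mb$, taking the given one if $\Mb$ is elementary. Let $\Rf_\Mb$ be its net. It obeys T2 by definition and T3 by Lemma~\ref{lem:propagate}. For $\psi:\Mb\to\Nb$, the representation on $\Nb$ pulls back to one on $\Mb$ with net $U\mapsto\Rf_\Nb(\psi(U))$. Define $\Af(\psi)$ to be the local equivalence from $\Rf_\Mb$ to this net, which exists by Theorem~\ref{thm:rigid}. Then T1 holds. Uniqueness of local equivalences shows that $\Af$ is a functor and that it agrees with the given one on $\El$. Duality and the split property follow from Prop.~\ref{prop:consequences}.

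(b) Let $\zeta$ be the given embedding. As $E$ runs over the patches of $\Mb$, with inclusions $\iota_E$, the maps $\Bf(\iota_E)\circ\zeta_E$ form a representation of $\Af$ on $\Mb$, whose net is contained in $\Rf^\Bf_\Mb$. Let $\zeta_\Mb$ be the local equivalence from the defining representation to this one. Naturality and uniqueness hold on patches, and hence everywhere by additivity. If $\zeta$ is an equivalence of the local parts, additivity also shows that the net in question is all of $\Rf_\Mb^\Bf$.
\end{pf}

\begin{Thm}\label{thm:structure}
Let $\Af$ be a global theory that is split and obeys duality in Minkowski space. Then $\Af$ is rigid, and its net on every Cauchy surface of every spacetime is split and obeys duality. If $\Mb$ has a compact Cauchy surface $\Sigma$, then $\Af(\Mb)$ is a type I factor, and every representation on $\Mb$ is a multiple of a single irreducible one. In this case the relative Cauchy evolution of each metric perturbation $h$ is implemented by a unitary that lies in $\Rf_\Sigma(B)$ for every open $B\supset J(\supp h)\cap\Sigma$.
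\end{Thm}
\begin{pf}
Combine Theorems~\ref{thm:overpass} and~\ref{thm:rigid} with Props.~\ref{prop:everywhere} and~\ref{prop:consequences}. For compact $\Sigma$, rigidity makes every representation a normal representation of the type I factor $\Af(\Mb)=\Rf_\Sigma(\Sigma)$. The relative Cauchy evolution is an automorphism of this factor, and so is inner. It acts trivially in the causal complement of $\supp h$~\cite[Prop.~3.5]{FV}. The implementing unitary is therefore supported in $J(\supp h)\cap\Sigma$, and duality applies.
\end{pf}

These theories also pass the test proposed in~\cite{FV}.

\begin{Prop}
The theories of Theorem~\ref{thm:structure} have the SPASs property: a subtheory embedding $\zeta:\Bf\to\Af$ between two of them is an equivalence if some $\zeta_\Mb$ is surjective.
\end{Prop}
\begin{pf}
Let $B'\Subset B\Subset\Sigma$, for a Cauchy surface $\Sigma$ of $\Mb$. The preimage of an element of $\Rf^\Af_\Sigma(B')$ is supported in $\ol{B'}$, and so lies in $\Rf^\Bf_\Sigma(B)$. By additivity, $\zeta_\Mb$ maps $\Rf^\Bf_\Sigma(B)$ onto $\Rf^\Af_\Sigma(B)$. It follows that $\zeta_E$ is surjective when $E$ is the development of a cell in $\Sigma$. The same then holds for all elementary $E$, since these are linked by chains of Cauchy morphisms~\cite[Prop.~2.4]{FV}. Repeating the first argument in each $E$ gives surjectivity on the algebras of developments of small cells in any spacetime. These sets form a base, and additivity completes the proof.
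\end{pf}

\section{Rigidity implies duality}\label{sect:converse}

Say that a global theory has {\em diamond duality} if, for its spatial net on the round sphere, $\Rf(S^d)$ is a type I factor and every observable supported in an open spherical cap $B$ lies in $\Rf(B)$. This is a weak form of the usual Haag duality for diamonds in an irreducible representation on the Einstein universe. It makes no assertion about regions of other topologies.

In the next three subsections, $\Af$ is a rigid global theory that has diamond duality and is split in Minkowski space. We shall prove that it has the excision property.

\subsection{Dual regions and excision of discs}

Let $\Rf$ be the spatial net of $\Mb_\Sigma$, for a closed oriented Riemannian $d$-manifold $\Sigma$. Discs are closed and smoothly embedded, and a {\em ball} is the interior of a disc of full dimension. We use the disc theorem: any two balls in a connected manifold are related by a diffeomorphism isotopic to the identity~\cite[Ch.~8]{Hirsch}. Call an open $U\subset\Sigma$ {\em dual} if, for each compact $K\subset U$, there is $U'\Subset U$ such that every observable supported in $K$ lies in $\Rf(U')$. Lemma~\ref{lem:deform} has the following consequences.

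\begin{enumerate}\addtolength{\itemsep}{-0.3\baselineskip}
\item[D1] {\em Duality of $U$ is independent of the metric and invariant under oriented diffeomorphisms.} Indeed, $\theta$ moves supports by at most $\eta$, and $\theta^{-1}$ enlarges localisation regions by at most $\eta$. One chooses $U'$ for a compact neighbourhood of $K$, and then takes $\eta$ small.

\item[D2] {\em For an oriented diffeomorphism $\varphi$ of $\Sigma$ and $\eta>0$, there is an automorphism $\theta_\varphi$ of $\Rf(\Sigma)$ such that $\supp\theta_\varphi(x)$ lies within distance $\eta$ of $\varphi(\supp x)$. It fixes $\Rf(B)$ pointwise if $\varphi=\id$ on $B^\eta$.} To obtain it, deform the metric $h$ to $\varphi^*h$ and then apply the isometry $\varphi$.

\item[D3] {\em If $U\cong Z\times\RR^m$ with $Z$ a closed manifold, it suffices to test duality of $U$ on one compact neighbourhood $K\subset U$ of $Z\times\{0\}$.} Any other compact subset of $U$ can be moved into the interior of $K$ by a diffeomorphism compactly supported in $U$, and one argues as in D1.

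\item[D4] {\em If $V\Subset O\subset\Sigma$ and $O$ embeds in $\RR^d$, there is a type I factor between $\Rf(V)$ and $\Rf(O)$.} After shrinking $O$, extend its metric to one on $\RR^d$ that is Euclidean at infinity, and transport an intermediate factor from Minkowski space.
\end{enumerate}

In particular, for every metric on $S^d$, all balls are dual and we may write $\Rf(S^d)=B(\HH)$. For $0\le k\le d$ and $0\le j<d$, consider the following statements.
\begin{enumerate}\addtolength{\itemsep}{-0.3\baselineskip}
\item[${\rm E}_k$] For every $\Sigma$, every $k$-disc $\Delta\subset\Sigma$ and all open sets $U\supset\partial\Delta$ and $O\supset\Delta\setminus\partial\Delta$, there are open sets $V\supset\Delta$ and $O'\Subset O$, and a unitary $u\in\wR(O')$ obeying \eqref{eq:excision}.
\item[${\rm H}_j$] For every ball $B\subset S^{d-j}$, the set $S^j\times B$ is dual in $S^j\times S^{d-j}$.
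\end{enumerate}
In ${\rm E}_k$ we may always enlarge $V$ so that it contains $U\setminus\ol{O'}$, because $u$ commutes with the algebra of that set. It suffices to prove ${\rm E}_k$ for $\Sigma=S^d$ with an arbitrary metric, since a neighbourhood of $\Delta$ embeds isometrically in such a sphere.

Statement ${\rm E}_0$ follows from D4 and F2. Statement ${\rm H}_0$ also holds. The algebra of two disjoint spheres is the tensor product of their type I algebras, and we apply duality of balls to the slices of an observable and use F3.

\subsection{Cutting a handle}

The following lemma is the only place where rigidity is used.

\begin{Lem}\label{lem:cut}
${\rm H}_j$ implies ${\rm E}_{j+1}$.
\end{Lem}
\begin{pf}
Put $m=d-j$, and let $\Delta\subset S^d$, $U$ and $O$ be as in ${\rm E}_{j+1}$. Push $\partial\Delta$ slightly inwards to a $j$-sphere $Z$. It divides $\Delta$ into a closed collar $\Delta_-\subset U$ and a disc $\Delta_+\subset O$. Choose balls with $\Delta_+\subset O_0\Subset O_1\Subset O'\Subset O$. On a neighbourhood of $Z$ inside $U\cap O_0$, choose coordinates $(\sigma,s,z)\in S^j\times\RR\times\RR^{m-1}$ in which $\Delta_\pm$ is given by $z=0$, $\pm s\ge0$. For a number $\delta\in(0,1)$ to be fixed below, set
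\begin{gather*}
N=\{|s|<7,\,|z|<1\},\qquad Q=\{|s|<5,\,|z|<1\},\qquad T=\{|s|<6,\,|z|<\delta\},\\
T_0=T\cap\{|s|<4\},\qquad T_\pm=T\cap\{\pm s>3\}.
\end{gather*}
We first construct a faithful normal homomorphism $r:\Rf(T)\to\Rf(N)\otimes\Rf(N)$ such that
\begin{equation}\label{eq:r}
r(x)=x\otimes1\ \text{on }\Rf(T_-),\qquad r(x)=1\otimes x\ \text{on }\Rf(T_+),\qquad r(\Rf(T_0))\subset\Rf(Q)\otimes\Rf(Q).
\end{equation}

Regard $S^m$ as the cylinder $[-8,8]\times S^{m-1}$ with two caps, let $s$ be its height function, and regard $\{|z|\le2\}$ as a disc in $S^{m-1}$. This places $\ol N$ in $\Sigma=S^j\times S^m$. Give $\Sigma$ a metric and orientation that agree near $\ol N$ with those of $S^d$. The algebras of subsets of $N$ in the two manifolds are then identified, and we may construct $r$ in $\Sigma$.

By D4 there is a type I factor $\Ff$ between $\Rf(\{s<-1\})$ and $\Rf(\{s<1\})$. Write $\Rf(\Sigma)=\Ff\otimes\Ff^c$ as in F2, and note that $\Ff^c\supset\Rf(\{s>1\})$. Let $x\in\Rf(A)$ with $A\subset T$. Its left slices lie in $\Ff$, and so commute with $\Rf(\{s>1\})$. They also commute with $\Rf(\{s<-1\}\setminus\ol A)$, which is a subalgebra of $\Ff$ commuting with $x$. Arguing in the same way on the right, we find that
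\begin{equation}\label{eq:slices}
\supp(\id\otimes\omega)(x)\subset\ol A\cup\{s\ge-1\},\qquad\supp(\omega\otimes\id)(x)\subset\ol A\cup\{s\le1\}.
\end{equation}

In $S^m$, the set $\{s>-2\}$ is a ball, $\{s\ge-1\}$ is a concentric disc, and the meridian $z=0$ is a radius. Shrink the disc radially until it is very small, and then slide it along the meridian to $s=0$, preserving the diameter that contains the meridian. Taking the product with $\id_{S^j}$, we obtain an oriented diffeomorphism $\varphi_-$ of $\Sigma$, supported in $\{s>-2\}$, that maps
\[
\{s\ge-1\}\cup\{z=0,\ -2\le s\le-1\}
\]
into $Q$. For sufficiently small $\delta$, it maps $\ol T\cup\{s\ge-1\}$ into $N$ and $\ol{T_0}\cup\{s\ge-1\}$ into $Q$. Define $\varphi_+$ in the same way with $s$ reversed, and fix a $\delta$ that serves for both. With automorphisms from D2 for sufficiently small $\eta$, let $r$ be the restriction to $\Rf(T)$ of
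\[
\theta_{\varphi_-}|_\Ff\otimes\theta_{\varphi_+}|_{\Ff^c}:\ \Rf(\Sigma)\longrightarrow\Rf(\Sigma)\otimes\Rf(\Sigma).
\]
By \eqref{eq:slices}, the left and right slices of $r(x)$ are supported in $N$, and in $Q$ if $x\in\Rf(T_0)$. Every compact subset of $N$ or $Q$ is contained in a subset of the form $S^j\times B$ with $B$ a ball. So the slices lie in $\Rf(N)$, respectively $\Rf(Q)$, by ${\rm H}_j$, and F3 gives the required inclusions. The first two relations in \eqref{eq:r} hold because $\Rf(T_-)\subset\Ff$, $\Rf(T_+)\subset\Ff^c$, and $\varphi_\pm$ is the identity near $\ol{T_\pm}$.

Now return to $S^d$. Choose disjoint neighbourhoods $V_\pm$ of $\Delta_\pm\setminus T$ with
\[
V_-\subset U,\qquad V_+\subset O_0,\qquad V_\pm\cap N\subset\{\pm s>5\},
\]
and put $X_-=V_-\cup(S^d\setminus\ol{O_0})$. On $\HH\otimes\HH$, represent $\Rf(X_-)$ by $x\mapsto x\otimes1$, represent $\Rf(T)$ by $r$, and represent $\Rf(V_+)$ by $x\mapsto1\otimes x$. These maps agree on overlaps, since $X_-\cap T\subset T_-$, $V_+\cap T\subset T_+$ and $X_-\cap V_+=\emptyset$. Disjoint sets receive commuting algebras: to see this, cover $T$ by $T_-$, $T_0$ and $T_+$, and use \eqref{eq:r} together with the fact that $Q$ meets neither $X_-$ nor $V_+$. We have thus constructed a representation on $X_-\cup T\cup V_+$.

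Choose $V$ with $\Delta\subset V\Subset V_-\cup T\cup V_+$, and put $\Omega=S^d\setminus\ol{O_1}$. By Lemma~\ref{lem:thicken} and rigidity, our representation is locally equivalent to the defining one on a neighbourhood of $\ol{\Omega\cup V}$. It therefore gives a faithful normal representation $\pi$ of $\Rf(\Omega\cup V)$ on $\HH\otimes\HH$, with
\[
\pi(x)=x\otimes1\ \text{on }\Rf(\Omega),\qquad\pi(\Rf(V))\subset\Rf(U)\otimes B(\HH).
\]
By F1 there is a unitary $u$ on $\HH\otimes(\HH\otimes\KK)$ with $u(x\otimes1)u^*=\pi(x)\otimes1$. It obeys \eqref{eq:excision}, with $\HH\otimes\KK$ as auxiliary space, and it commutes with $\Rf(\Omega)\otimes1$. Elements of $\Rf(\Omega)'$ are supported in $\ol{O_1}$ and the ball $O'$ is dual, so $u\in\wR(O')$.
\end{pf}

\subsection{The induction}

\begin{Lem}\label{lem:top}
${\rm E}_1$ implies ${\rm E}_d$.
\end{Lem}
\begin{pf}
We may assume $d\ge2$, and work in $S^d$. First we show that the union $W$ of two balls with disjoint closures is dual. Join their centres $p$ and $q$ by an arc, and apply ${\rm E}_1$ with a neighbourhood $U\Subset W$ of $\{p,q\}$ and $O=S^d\setminus\{p,q\}$. This gives $V$, $O'$ and $u$. Choose a ball $B\subset V$ containing the arc, and a compact neighbourhood $K$ of $\{p,q\}$ in $(B\cap W)\setminus\ol{O'}$. An observable supported in $K$ lies in $\Rf(B)\subset\Rf(V)$ and commutes with $u$, so it lies in $\Rf(U)$. Now use D3.

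Let $\Delta$, $U$ and $O$ be as in ${\rm E}_d$. Extend a collar coordinate at $\partial\Delta$ to a function $f$ on $S^d$, so that $\Delta=\{f\le0\}$ and $\{|f|\le5\}$ is a collar contained in $U$. Put $V=\{f<1\}$ and $O'=\{f<-1\}$, and choose a type I factor $\Ff$ between $\Rf(\{f<-2\})$ and $\Rf(O')$. By the first paragraph, $\Rf(U)'\subset\Rf(\{|f|>3\})$. Elements of $\Ff'\cap\Rf(V)$ are supported in $\{|f|\le2\}$. They therefore commute with $\Rf(U)'$, and so lie in $\Rf(U)$. Since $\Rf(V)=\Ff\otimes(\Ff'\cap\Rf(V))$, the unitary of F2 obeys \eqref{eq:excision}.
\end{pf}

\begin{Lem}\label{lem:double}
For $1\le j<d$, the statements ${\rm E}_j$ and ${\rm E}_d$ imply ${\rm H}_j$.
\end{Lem}
\begin{pf}
Let $\Sigma=S^j\times S^{d-j}$, let $p$ be the centre of $B$, and put $Z=S^j\times\{p\}$ and $Y=\{a\}\times S^{d-j}$ for some $a\in S^j$. These spheres meet only at $y=(a,p)$. Fix a neighbourhood $U_0\Subset S^j\times B$ of $Z$.

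A neighbourhood of $Y$ embeds in $S^d$, and by D1 we may choose the metrics so that it does so isometrically. Let $N$ be a neighbourhood of $Y$ relatively compact in this one, and let $b\Subset N\cap U_0$ be a ball about $y$. Duality of balls in $S^d$ shows that
\begin{equation}\label{eq:point}
x\in\Rf(N),\quad\supp x\subset b\qquad\Longrightarrow\qquad x\in\Rf(b).
\end{equation}
Choose neighbourhoods $N_Y\subset N$ of $Y$ and $N_Z\subset U_0$ of $Z$ with $\ol{N_Y}\cap\ol{N_Z}\subset b$.

Let $\Delta_0\subset Z\cap N_Y$ be a small $j$-disc centred at $y$. Apply ${\rm E}_j$ to the complementary disc in $Z$, with $U=N_Y$ and $O=N_Z\setminus(Y\cup\Delta_0)$. After the enlargement described above, we obtain a neighbourhood $V$ of $Y\cup Z$ and a unitary $u\in\wR(N_Z)$ that moves $\Rf(V)$ into $\wR(N_Y)$.

The complement of $Y\cup Z$ is diffeomorphic to $\RR^d$, so it contains a $d$-disc whose interior contains $\Sigma\setminus V$. Apply ${\rm E}_d$ to this disc, with $U=V$ and with $O$ its interior. After enlargement, we obtain a unitary $u'\in\wR(O'')$ that moves all of $\Rf(\Sigma)$ into $\wR(V)$, where $\ol{O''}$ is disjoint from $Z$.

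Let $K\subset N_Z\setminus\ol{O''}$ be a compact neighbourhood of $Z$, and let $x$ be supported in $K$. It commutes with $u'$, so $x\in\Rf(V)$. The left slices of $u(x\otimes1)u^*$ then lie in $\Rf(N_Y)$ and commute with $\Rf(\Sigma\setminus\ol{N_Z})$. They are thus supported in $b$, and belong to $\Rf(b)$ by \eqref{eq:point}. Hence
\[
x\otimes1\in u^*\,\wR(b)\,u\subset\wR(U_0),
\]
and D3 completes the proof.
\end{pf}

\begin{Prop}\label{prop:converse}
The theory $\Af$ has the excision property in Minkowski space.
\end{Prop}
\begin{pf}
We know ${\rm E}_0$ and ${\rm H}_0$. Lemma~\ref{lem:cut} gives ${\rm E}_1$, and Lemma~\ref{lem:top} gives ${\rm E}_d$. Lemmas~\ref{lem:double} and~\ref{lem:cut} then give ${\rm E}_2,\dots,{\rm E}_{d-1}$ in turn. These statements also hold in $\RR^d$, whose bounded subsets embed isometrically in flat tori.

Let $V\Subset U\cup O$ in $\RR^d$. Take a cubical grid so fine that each closed cube meeting $\ol V$ lies in $U$ or in $O$, and let $K$ be the complex formed by these cubes and their faces. Let $K_0$ be the subcomplex of faces contained in $U$. All remaining faces lie in $O$. Adjoin them one at a time, in order of nondecreasing dimension, to obtain $K_0\subset K_1\subset\dots\subset K_l=K$.

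Starting with $U_0=U$, we construct open sets $U_i\supset K_i$ and unitaries $u_i\in\wR(O)$ that move $\Rf(U_i)$ into $\wR(U_{i-1})$. Suppose that the $i$th face has dimension $k$. Its boundary lies in $K_{i-1}\subset U_{i-1}$. Its relative interior therefore contains a $k$-disc $\Delta$ so large that the compact set $L=K_i\setminus(\Delta\setminus\partial\Delta)$ lies in $U_{i-1}$. Apply ${\rm E}_k$ to $\Delta$, $U_{i-1}$ and $O\setminus L$, and let $U_i$ be the enlarged neighbourhood that it provides. Since $V\subset U_l$, the composite of these excisions obeys \eqref{eq:excision}.
\end{pf}

\subsection{Characterisation of rigid theories}

We can now collect our answer to Q1.

\begin{Thm}\label{thm:main}
For a global theory $\Af$ that is split in Minkowski space, the following are equivalent:
\begin{enumerate}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(a)] $\Af$ obeys duality in Minkowski space;
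\item[(b)] $\Af$ has the excision property in Minkowski space;
\item[(c)] $\Af$ is rigid and has diamond duality;
\item[(d)] $\Af$ obeys duality on every Cauchy surface of every spacetime.
\end{enumerate}
If they hold, every global theory whose local part is equivalent to that of $\Af$ is equivalent to $\Af$.
\end{Thm}
\begin{pf}
Theorem~\ref{thm:structure} shows that (a) implies (c) and (d). Prop.~\ref{prop:converse} shows that (c) implies (b), and Prop.~\ref{prop:consequences} that (b) implies (a). Clearly (d) implies (a). The last statement is Theorem~\ref{thm:extension}(b).
\end{pf}

\section{Conclusion}

For theories with the split property and diamond duality, one can decide in Minkowski space whether local physics fixes global physics. If duality holds for all regions, the theory has a unique realisation on each spacetime, up to local equivalence. If it fails for some region, then some spacetime carries representations that agree on all sufficiently small regions but differ on a relatively compact one. This is the precise sense in which a violation of duality signals global information, such as a charge or a flux.

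The results have three limitations. First, the input is a theory on all elementary spacetimes, including curved ones, so the coupling to the metric is taken as given. Second, we have treated only commuting observables and injective morphisms, and have not classified the global theories that share a non-rigid local part. Third, Theorem~\ref{thm:overpass} derives excision from duality and the split property only for theories that are already defined on flat spacetimes of nontrivial topology. We do not know whether the implication holds for every local theory. By Theorem~\ref{thm:extension}, a counterexample would be a theory that obeys duality and the split property, and is consistent on every elementary spacetime, but has no extension to $\Loc$.

\appendix

\section{Geometrical lemmas}\label{appx}

We have used the fact that two metrics in normal form assign the same development to $B\subset\Sigma_0$ if they agree on an open set $G$ containing both developments. Indeed, if $q\in D(B)$ for the first metric, the causal curves from $q$ to $\Sigma_0$ fill a compact subset of $G$. A causal curve of the second metric from $q$ towards $\Sigma_0$ stays in this compact set for as long as it stays in $G$. It therefore never leaves $G$, and ends in $B$. Note also that $D(B)\subset\RR\times B$, because the $t$-lines are timelike.

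\medskip
\begin{pf}[Proof of Lemma~\ref{lem:compactify}]
Put $\Mb$ in normal form, with $\ol V\subset(-T,T)\times\Sigma$. The set $J(\ol V)\cap([-T,T]\times\Sigma)$ is compact. Its projection to $\Sigma$ therefore lies in the interior of a compact, smoothly bounded domain $W$. Let $\widehat\Sigma$ be the oriented double of $W$. Extend $\beta$ and $h_t$ from $[-T,T]\times W$ to a positive function and a family of Riemannian metrics on $\RR\times\widehat\Sigma$. The resulting spacetime is globally hyperbolic, because $\widehat\Sigma$ is compact. A causal curve starting in $V$ cannot reach $\RR\times\partial W$ while $|t|\le T$. Hence any causal curve with both ends in $V$ is a causal curve of $\Mb$, and stays in $V$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:deform}]
Let $g$ and $g'$ be the metrics, and let $c$ be a strict upper bound for their coordinate speeds of light in $|t|\le1$. Choose $0<\epsilon<1/4$ with $6c\epsilon<\eta$. Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ for $t\le\epsilon$ and to $0$ for $t\ge2\epsilon$. A causal vector of $\chi g+(1-\chi)g'$ is causal for $g$ or for $g'$. Its speed is thus bounded on compact time intervals, and by $c$ for $|t|\le1$. This metric therefore defines a spacetime $\Ib$ in normal form, and we have Cauchy morphisms
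\[
\Mb\longleftarrow\Mb|_{t<\epsilon}\longrightarrow\Ib\longleftarrow\Mb'|_{t>2\epsilon}\longrightarrow\Mb'.
\]
Let $\theta$ be the isomorphism they induce. In each of $\Mb$, $\Ib$ and $\Mb'$, the algebra of $B$ at one of the times $0$ and $3\epsilon$ is contained in that of $B^{3c\epsilon}$ at the other. This follows from T3, since a thin causally convex neighbourhood of the first set lies in the development of the second. Applying it once in $\Ib$ and once in $\Mb'$ gives the first inclusion of the lemma, and the second is similar.

If the metrics agree on $\RR\times B^\eta$, then $E=D(B^\eta)$ is a common subspacetime of $\Mb$, $\Ib$ and $\Mb'$. An element of $\Rf(B)$ comes from an element of $\Af(E)$ that can be localised in a relatively compact subset of $E\cap\{t<\epsilon\}$, and also in one of $E\cap\{t>2\epsilon\}$. By functoriality and additivity, the two halves of the chain take its image in $\Af(\Mb)$ to its images in $\Af(\Ib)$ and $\Af(\Mb')$ in turn.
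\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:propagate}]
Put $\Mb$ in normal form. Let $G$ be the union of all open sets $U$ with $\Rf(U)\subset\Rf(W)$, so that $\Rf(G)=\Rf(W)$. We show that $G$ contains the compact set $C=J^-(K)\cap\{t\ge0\}$. The part of $K$ to the past of $\Sigma$ is treated in the same way.

Suppose not, and let $p\in C\setminus G$ have minimal time coordinate $t_0$. Then $t_0>0$, as $C\cap\Sigma\subset W$. Let $E$ be a causally convex neighbourhood of $p$ that is relatively compact in a patch of the cover. For $t_1\in(0,t_0)$ close to $t_0$, the compact set $J^-(p)\cap\Sigma_{t_1}$ lies in $E$. By minimality it also lies in $G$. Choose a neighbourhood $B\Subset E\cap G\cap\Sigma_{t_1}$ of it in $\Sigma_{t_1}$. Then $V=D(B)\cap E$ is a causally convex neighbourhood of $p$ with Cauchy surface $B$, and $V'=V\cap\{|t-t_1|<\delta\}$ lies in $G$ for small $\delta$. By T3 in the patch, $\Rf(V)=\Rf(V')\subset\Rf(W)$. Thus $p\in G$, a contradiction.

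Applying this result within each component of a causally convex open set gives T3. For the last statement, apply it to the direct sum of the two families. The algebra of a neighbourhood of $\Sigma$ consists of operators of the form $x\oplus x$, and hence so does the algebra of $\Mb$.
\end{pf}

\end{document}
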